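# Wide subalgebras of Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev gave a root-theoretic criterion for a regular ad-nilpotent subalgebra of a semisimple Lie algebra to be wide. We prove this criterion for all regular subalgebras of all affine Kac–Moody algebras, and show that it fails in every symmetrizable Kac–Moody algebra of indefinite type. This settles a question of Douglas. For subalgebras generated by real root vectors, we give a necessary and sufficient criterion valid in every symmetrizable type. We also answer Panyushev's question on nilradicals of epimorphic subalgebras.

## 1. Introduction

Let $\mathfrak g=\mathfrak g(A)$ be a complex symmetrizable Kac–Moody algebra. This includes the finite-dimensional semisimple algebras. Write $\mathfrak t$ for the Cartan subalgebra, $\mathfrak g'$ for the derived algebra, $\Delta\supset\Delta^{\rm re}$ for the roots and the real roots, $\Pi=\{\alpha_1,\dots,\alpha_n\}$ for the simple roots, and $Q=\mathbb Z\Pi$. The symbol $L(\lambda)$ always denotes a simple integrable highest weight module.

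A subalgebra $\mathfrak s$ is *wide* if every $L(\lambda)$ is indecomposable as an $\mathfrak s$-module. It is *narrow* if every $L(\lambda)$ of dimension greater than 1 is decomposable. It is *regular* if $[\mathfrak t,\mathfrak s]\subset\mathfrak s$, and then we put
$$T=T(\mathfrak s)=\{\alpha\in\Delta:\mathfrak s\cap\mathfrak g_\alpha\ne0\}.$$
For $S\subset\Delta$, let $[S]$ be the closure of $S$ under taking sums of two elements that are roots.

### Previous results

**Finite type.** Panyushev's main theorem [P, Thm 4.2] says that a regular ad-nilpotent subalgebra is wide if and only if $[T\cup-T]=\Delta$. Douglas and Repka extended this to all regular subalgebras [DR1]. They also showed that a regular subalgebra of a simple Lie algebra is wide or narrow [DR2].

An arbitrary subalgebra is wide if and only if it lies in no proper reductive algebraic subalgebra. In different language, this is contained in O'Sullivan's [OS, Cor. 15.6]; see also André–Kahn [AK, §20]. That theory concerns finite-dimensional modules and is not used here.

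**Kac–Moody type.** The best known results are two implications.

* Douglas and Ali [DA, Thm 3.3]: if $\mathfrak t\subset\mathfrak s$, and the closure of $(T\cup-T)\cap\Delta^{\rm re}$ under sums that are real roots contains $\Pi$, then $\mathfrak s$ is wide.
* Douglas [D, Thm 4.1], extending the affine case in [DA]: if a regular $\mathfrak s$ is wide, then $[T\cup-T]=\Delta$.

Douglas asks whether the second condition is sufficient when $\mathfrak t\subset\mathfrak s$ [D, Remark 4.3]. By [D, Thm 3.1], a closed set of roots contains every root that is a finite sum of its elements. Hence
$$[T\cup-T]=\Delta\iff\mathbb ZT=Q.$$

### New results

The first theorem determines exactly how far Panyushev's criterion extends, and answers Douglas's question for every $\mathfrak g$.

**Theorem A.**

1. *If every component of $A$ is of finite or affine type, twisted or not, then a regular subalgebra $\mathfrak s$ is wide if and only if $\mathbb ZT(\mathfrak s)=Q$.*
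2. *If some component of $A$ is indefinite, then there is a regular subalgebra $\mathfrak s\supset\mathfrak t$ with $\mathbb ZT(\mathfrak s)=Q$ that is not wide.*

The second theorem gives a corrected criterion. For $\Gamma\subset\Delta^{\rm re}$, let $\langle\Gamma\rangle$ be the smallest set of real roots that contains $\Gamma$ and has the following property: together with $\alpha,\beta$, it contains $s_\alpha\beta$, and it contains $\alpha+\beta$ whenever this is a real root.

**Theorem B.** *Let $\mathfrak g$ be any symmetrizable Kac–Moody algebra. Let $\mathfrak s$ be generated by a subspace of $\mathfrak t$, possibly zero, and the spaces $\mathfrak g_\gamma$ with $\gamma\in\Gamma\subset\Delta^{\rm re}$. Then $\mathfrak s$ is wide if and only if $\Pi\subset\langle\Gamma\rangle$.*

*Moreover, in this theorem and in Theorem A(1), if $A$ is indecomposable and $\mathfrak s$ is not wide, then $\mathfrak s$ is narrow.*

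Both theorems rest on a result about arbitrary regular subalgebras. Call a regular subalgebra *saturated* if it contains $\mathfrak g_{-\gamma}$ whenever it contains $\mathfrak g_\gamma$ with $\gamma$ real. Let $\tilde{\mathfrak s}$ be the smallest saturated regular subalgebra containing $\mathfrak s$. Let $*$ be the standard antilinear anti-involution of $\mathfrak g$, which exchanges the Chevalley generators $e_i$ and $f_i$.

**Theorem C.** *Let $\mathfrak s$ be regular. Then $L(\lambda)$ is $\mathfrak s$-indecomposable if and only if it is $\tilde{\mathfrak s}$-indecomposable, and*
$$\tilde{\mathfrak s}\supset\mathfrak g'\ \Longrightarrow\ \mathfrak s\text{ is wide}\ \Longrightarrow\ \mathfrak t,\ \mathfrak s,\ \mathfrak s^*\text{ generate }\mathfrak g.$$

Both implications strictly improve the known ones. The first does not need $\mathfrak t\subset\mathfrak s$, and it is stronger even when $\mathfrak t\subset\mathfrak s$. For example, in type $A_1^{(1)}$ it applies to $\mathfrak t\oplus\mathfrak g_{\alpha_1+\delta}\oplus\mathfrak g_{\alpha_1+2\delta}$, which fails the condition of [DA]. For the second implication, see Example 7.

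The last theorem answers [P, Question 1], which asks whether the nilradical of an epimorphic algebraic subalgebra is wide. Epimorphic subalgebras are wide [P, §5].

**Theorem D.** *Let $\mathfrak g$ be finite-dimensional semisimple, let $\mathfrak a$ be a wide algebraic subalgebra, and let $\mathfrak u$ be the Lie algebra of its unipotent radical. Then $\mathfrak u$ is wide if and only if $\mathfrak a$ does not project onto any simple ideal of $\mathfrak g$.*

So for simple $\mathfrak g$ the answer is yes, with the trivial exception $\mathfrak a=\mathfrak g$. Section 8 also extends Panyushev's two other families of wide subalgebras to Kac–Moody algebras.

One case for regular subalgebras remains open. In indefinite type, when imaginary root vectors are needed to generate $\mathfrak s$, we do not decide whether either implication in Theorem C can be reversed.

## 2. Preliminaries

We use the following facts from [K].

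**(K1)** A root is real if and only if it has positive norm. A real root $\gamma$ gives an $\mathfrak{sl}_2$-triple $(e_\gamma,\gamma^\vee,e_{-\gamma})$, under which $\mathfrak g$ and $L(\lambda)$ are direct sums of finite-dimensional simple modules. If $\beta$ and $\beta+\gamma$ are roots, then $[\mathfrak g_\gamma,\mathfrak g_\beta]\neq0$. See [K, §§3.6, 3.8, 5.1, 5.2].

**(K2)** The modules $\mathfrak g$ and $L(\lambda)$ carry Hermitian forms for which $x^*$ is adjoint to $x$ and distinct weight spaces are orthogonal. These forms are positive definite on each root space and on $L(\lambda)$ [K, Thm 11.7]. Here $\lambda$ is taken to be real. This can be arranged by tensoring with a one-dimensional module, which does not affect decomposability.

Put $I=\{1,\dots,n\}$.

**Lemma 1.** *Let $J\subset I$, $j\notin J$ and $\mu\in\sum_{i\in J}\mathbb Z_{\ge0}\alpha_i$. A subalgebra containing $e_i,f_i$ for all $i\in J$ and a nonzero $x\in\mathfrak g_{\alpha_j+\mu}$ contains $e_j$. The same holds with $\mathfrak g_{-\alpha_j-\mu}$ and $f_j$.*

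*Proof.* Write $x=\operatorname{ad}(u)e_j$, where $u$ is a noncommutative polynomial of weight $\mu$ in the $e_i$, $i\in J$. Then
$$0<\langle x,x\rangle=\langle\operatorname{ad}(u^*)x,e_j\rangle,$$
so $\operatorname{ad}(u^*)x$ is a nonzero multiple of $e_j$. Apply $*$ for the second statement. ∎

**Lemma 2.** *Let $(x_a)$ be a family of positive root vectors with $[x_a^*,x_b]=0$ for $a\ne b$, and let $\mathfrak p$ be the subalgebra they generate. Then $\mathfrak p^*\oplus\mathfrak t\oplus\mathfrak p$ is a $*$-stable subalgebra. It contains $e_i$ only if some $x_a$ has weight $\alpha_i$.*

*Proof.* Since $[x_a^*,x_b]\in\mathfrak t$ for all $a,b$, induction on bracket length gives $[x_a^*,\mathfrak p]\subset\mathfrak t+\mathfrak p$. Applying $*$ gives $[x_a,\mathfrak p^*]\subset\mathfrak t+\mathfrak p^*$. So the space is stable under bracketing with $\mathfrak t$, the $x_a$ and the $x_a^*$, and it equals the subalgebra they generate. The last assertion follows by considering heights. ∎

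## 3. The sufficient condition

As in [P], we study idempotents by means of a grading. Since $\operatorname{End}L(\lambda)$ need not be semisimple or even a weight module, we work with one $\mathfrak{sl}_2$ at a time. An idempotent is *nontrivial* if it is neither $0$ nor $1$.

**Lemma 3.** *Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\mathfrak g$ acting locally finitely on a $\mathfrak g$-module $V$. Let $E\in\operatorname{End}V$ be a nontrivial idempotent commuting with $e$. Let $E_0$ be its component of degree zero for the $h$-grading of $V$.*

*Then $E_0$ is a nontrivial idempotent. It commutes with $h$, with $f$, and with every $\operatorname{ad}h$-eigenvector in $\mathfrak g$ that commutes with $E$.*

*Proof.* Write $V=\bigoplus_m V(m)$ for the $h$-grading. For $v\in V(m)$, let $E_kv$ be the component of $Ev$ in $V(m+k)$. Then $E=\sum_kE_k$, and the sum is finite on each vector. Comparing components shows that an $\operatorname{ad}h$-eigenvector commuting with $E$ commutes with every $E_k$. This applies in particular to $e$.

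Decompose $V=\bigoplus V_a$ into finite-dimensional simple $\mathfrak{sl}_2$-modules. The block of $E_k$ in $\operatorname{Hom}(V_a,V_b)$ is a vector of weight $k$, killed by $e$, in a finite-dimensional $\mathfrak{sl}_2$-module. It is therefore zero if $k<0$, and killed by $f$ if $k=0$. Thus $E_k=0$ for $k<0$, and $E_0$ commutes with $f$.

Now $E^2=E$ gives
$$E_k=\sum_{i=0}^kE_iE_{k-i}.$$
So $E_0$ is idempotent. If $E_0=0$, this formula gives $E_k=0$ for all $k$ by induction, a contradiction. The same argument applied to $1-E$ shows that $E_0\ne1$. ∎

**Proposition 4.** *Let $\mathfrak s$ be regular. If $L(\lambda)$ is $\mathfrak s$-decomposable, then it is $\tilde{\mathfrak s}$-decomposable. In particular, $\mathfrak s$ is wide if $\tilde{\mathfrak s}\supset\mathfrak g'$.*

*Proof.* Among the nontrivial idempotents commuting with $\mathfrak s$, choose $E$ so that $\mathfrak t_E=\{h\in\mathfrak t:[h,E]=0\}$ has maximal dimension. Then
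$$\mathfrak c=\mathfrak t_E\oplus\bigoplus_{\alpha\in\Delta}\{x\in\mathfrak g_\alpha:[x,E]=0\}$$
is a regular subalgebra containing $\mathfrak s$.

Suppose $\gamma$ is real and $e_\gamma\in\mathfrak c$. Lemma 3 gives a nontrivial idempotent $E_0$ commuting with $\mathfrak c$, $\gamma^\vee$ and $e_{-\gamma}$. By maximality, $\gamma^\vee\in\mathfrak t_E$. Hence $E=E_0$ and $e_{-\gamma}\in\mathfrak c$. So $\mathfrak c$ is saturated, and $E$ commutes with $\tilde{\mathfrak s}$.

For the last statement, every nonzero subspace of $L(\lambda)$ stable under all $e_i$ contains the highest weight vector $v_\lambda$. So $L(\lambda)$ is $\mathfrak g'$-indecomposable. ∎

**Lemma 5.** *The set $\Psi$ of real roots of a saturated regular subalgebra satisfies $\langle\Psi\rangle=\Psi$.*

*Proof.* For $\alpha\in\Psi$, the automorphism $\exp(\operatorname{ad}e_\alpha)\exp(-\operatorname{ad}e_{-\alpha})\exp(\operatorname{ad}e_\alpha)$ preserves the subalgebra and induces $s_\alpha$ on roots. Closure under real sums follows from (K1). ∎

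## 4. The necessary condition

Put $\operatorname{supp}\lambda=\{i:\lambda(\alpha_i^\vee)>0\}$.

**Proposition 6.** *Let $\mathfrak r\ne\mathfrak g$ be a $*$-stable subalgebra containing $\mathfrak t$. If $\operatorname{supp}\lambda$ meets every component of the Dynkin diagram, then $L(\lambda)$ is $\mathfrak r$-decomposable. Hence no subalgebra of $\mathfrak r$ is wide, and all of them are narrow if $A$ is indecomposable.*

*Proof.* Let $\mathfrak r^-$ be the span of the negative root vectors in $\mathfrak r$, and put $M=U(\mathfrak r)v_\lambda=U(\mathfrak r^-)v_\lambda$. Weight spaces are finite-dimensional, so (K2) gives a decomposition $L(\lambda)=M\oplus M^\perp$ of $\mathfrak r$-modules. It remains to show that $M\ne L(\lambda)$.

Let $J=\{i:e_i,f_i\in\mathfrak r\}$, so $J\ne I$. Choose a shortest path $i_1,\dots,i_k$, with $k\ge1$, from $\operatorname{supp}\lambda$ to $I\setminus J$ in the Dynkin diagram. Its vertices are distinct, and all except $j=i_k$ lie in $J$.

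The vector $f_{i_k}\cdots f_{i_1}v_\lambda$ is nonzero. Indeed, each $f_{i_m}$ is applied to a vector that is killed by $e_{i_m}$ and has positive $\alpha_{i_m}^\vee$-weight.

If this vector lay in $M$, then $\alpha_{i_1}+\dots+\alpha_{i_k}$ would be a sum of positive roots $\beta$ with $\mathfrak r\cap\mathfrak g_{-\beta}\neq0$. One of them would have the form $\alpha_j+\mu$ with $\mu$ supported in $J$. Lemma 1 would give $f_j\in\mathfrak r$, hence $j\in J$, a contradiction. ∎

Propositions 4 and 6 prove **Theorem C**.

## 5. Proof of Theorem B

Put $\Psi=\langle\Gamma\rangle$, so $\Psi=-\Psi$. If $\Pi\subset\Psi$, then $\tilde{\mathfrak s}\supset\mathfrak g'$ by Lemma 5, and $\mathfrak s$ is wide.

For the converse we use the canonical simple system of a reflection subgroup, due to Deodhar and Dyer [De, Dy]. Its relation to root-generated subalgebras was established by Habib, Kus and Venkatesh [HKV]. We prove the part we need.

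Let $W$ be the Weyl group, let $\Psi^+=\Psi\cap\Delta^+$, and put
$$\Sigma=\{\beta\in\Psi^+:s_\beta(\Psi^+\setminus\{\beta\})\subset\Psi^+\}.$$
Let $W_\Sigma$ be the group generated by the $s_\beta$ with $\beta\in\Sigma$.

*Claim 1: $\Psi=W_\Sigma\Sigma$.* Let $X=\{x\in W:\Psi\cap x\Delta^+=\Psi^+\}$. Take $x\in X$ and put $\beta=x\alpha_i$.

* If $\beta\notin\Psi$, then $xs_i\in X$.
* If $\beta\in\Psi$, then $s_\beta=xs_ix^{-1}$ preserves both $\Psi$ and $x\Delta^+\setminus\{\beta\}$. So $\beta\in\Sigma$, and $xs_i=s_\beta x\in W_\Sigma X$.

As $1\in X$, it follows that $W=W_\Sigma X$. Any $\gamma\in\Psi$ can thus be written $ux\alpha_i$ with $u\in W_\Sigma$ and $x\in X$. Then $x\alpha_i=u^{-1}\gamma\in\Psi$, so $x\alpha_i\in\Sigma$ by the second case.

*Claim 2: if $\alpha\neq\beta$ lie in $\Sigma$, then $\alpha-\beta\notin\Delta$.* Both $s_\alpha\beta$ and $s_\beta\alpha$ are positive. If $(\alpha|\beta)>0$, each of $\alpha,\beta$ would have greater height than the other. So $(\alpha|\beta)\le0$, and $\alpha-\beta$ has positive norm.

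If $\alpha-\beta$ were a root, it would be real and hence lie in $\Psi$. By symmetry we may assume it is positive. But $s_\alpha(\alpha-\beta)=-\alpha-s_\alpha\beta$ is negative, contrary to $\alpha\in\Sigma$.

By Claim 2, Lemma 2 applies to $(e_\beta)_{\beta\in\Sigma}$ and gives a $*$-stable subalgebra $\mathfrak r\supset\mathfrak t$. It is saturated, so it contains $\mathfrak s$ by Lemma 5 and Claim 1. If some $\alpha_i\notin\Psi$, then $e_i\notin\mathfrak r$, and Proposition 6 applies. ∎

**Example 7.** This is an explicit counterexample to Douglas's question in which $T$ is finite and closed. Take the hyperbolic matrix
$$A=\big((\alpha_i|\alpha_j)\big)=\begin{pmatrix}2&-1&0\\-1&2&-2\\0&-2&2\end{pmatrix}.$$
Every root has norm at most 2. Consider the real roots
$$\beta=5\alpha_2+4\alpha_3=(s_2s_3)^2\alpha_2,\qquad\gamma=\alpha_1+4\alpha_2+2\alpha_3=s_2s_3s_2\alpha_1.$$
The Gram matrix of $(\alpha_1,\alpha_3,\beta,\gamma)$ is
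$$\begin{pmatrix}2&0&-5&-2\\0&2&-2&-4\\-5&-2&2&-1\\-2&-4&-1&2\end{pmatrix}.$$
The difference of any two of these four roots has norm at least 4, so it is not a root. Lemma 2 gives a $*$-stable subalgebra $\mathfrak r\supset\mathfrak t$ that contains their root spaces but not $e_2$.

Put $T=\{\alpha_1,\alpha_3,-\beta,-\beta-\gamma\}$, noting that $\beta+\gamma=s_\beta\gamma$. All inner products within $T$ are nonnegative, so no sum of two elements of $T$ is a root. Thus $T$ is closed, and $\mathfrak s=\mathfrak t\oplus\bigoplus_{\alpha\in T}\mathfrak g_\alpha$ is a 7-dimensional subalgebra of $\mathfrak r$. It is narrow by Proposition 6. Yet $\mathbb ZT$ contains $\alpha_1,\alpha_3,5\alpha_2$ and $4\alpha_2$, so $\mathbb ZT=Q$.

## 6. Proof of Theorem A(1)

If $\mathbb ZT\ne Q$, then $\mathfrak s$ lies in the proper $*$-stable subalgebra $\mathfrak t\oplus\bigoplus_{\alpha\in\Delta\cap\mathbb ZT}\mathfrak g_\alpha$, and Proposition 6 applies.

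For the converse, by Proposition 4 it suffices to prove the following statement.

> *A saturated regular subalgebra $\mathfrak c$ with $\mathbb ZT(\mathfrak c)=Q$ contains $\mathfrak g'$.*

Every root belongs to a single component, so we may assume that $A$ is indecomposable. We treat affine type. In finite type, Steps 1 and 2 with $\delta=0$ already finish the proof.

The imaginary roots are the nonzero multiples of $\delta$, and $Q\cap\mathbb R\delta=\mathbb Z\delta$. A bar denotes the image in the Euclidean space $\mathbb RQ/\mathbb R\delta$. By [K, Props. 6.3 and 8.4]:

* The image $\bar\Delta$ of $\Delta^{\rm re}$ is a finite irreducible root system, possibly non-reduced.
* We have $\Delta^{\rm re}+2\delta=\Delta^{\rm re}$, except in type $D_4^{(3)}$, where $\bar\Delta$ has type $G_2$.
* The bracket $[\mathfrak g_{k\delta},\mathfrak g_{l\delta}]$ is central for $k,l\neq0$.

Call a real root, or its image, *short* if it has minimal length. If $\gamma$ is short, $\beta$ is real and $\bar\beta\ne\pm\bar\gamma$, then $\gamma(\beta^\vee)\in\{0,\pm1\}$ by the Cauchy–Schwarz inequality.

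Let $\Psi$ be the set of real roots of $\mathfrak c$. We use Lemma 5 throughout.

**Step 1. $\bar\Psi$ contains every short root of $\bar\Delta$.**

The set $\bar\Psi$ is a root system generating $\bar Q$. Write a short root as $\bar\gamma=\bar\beta_1+\dots+\bar\beta_m$, with $\bar\beta_i\in\bar\Psi$ and $m$ minimal. If $(\beta_i|\beta_j)<0$, then $\bar\beta_i+\bar\beta_j\in\bar\Psi\cup\{0\}$, contrary to minimality. Hence $|\gamma|^2\ge\sum|\beta_i|^2\ge m|\gamma|^2$, and $m=1$.

**Step 2. The short roots in $\Psi$ generate $\mathbb Z\Psi$, and the short root spaces of $\mathfrak g$ generate $\mathfrak g'$.**

Let $\beta$ be real and not short. The short roots of $\bar\Delta$ span the Euclidean space. So by Step 1 there is a short $\gamma\in\Psi$ with $\gamma(\beta^\vee)=1$. Then $\beta=\gamma-s_\beta\gamma$ is a difference of two short roots, and both lie in $\Psi$ if $\beta$ does. Also $\mathfrak g_\beta=[\mathfrak g_\gamma,\mathfrak g_{-s_\beta\gamma}]$ by (K1).

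**Step 3. Periods.**

For short $\gamma\in\Psi$, consider $\{k\in\mathbb Z:\gamma+k\delta\in\Psi\}$. This set contains $0$. It is stable under $(k,l)\mapsto2l-k$, because
$$-s_{\gamma+l\delta}(\gamma+k\delta)=\gamma+(2l-k)\delta.$$
So it equals $p_\gamma\mathbb Z$ for some $p_\gamma\ge0$. The number $p_\gamma$ depends only on $\bar\gamma$, and $p_{s_\beta\gamma}=p_\gamma$ for $\beta\in\Psi$. Let $p$ be the greatest common divisor of all the $p_\gamma$.

**Step 4. If $m\ne0$ and $0\ne x\in\mathfrak c\cap\mathfrak g_{m\delta}$, then $m\in p\mathbb Z$.**

A nonzero root vector does not centralise $\mathfrak g'$ [K, Lemma 1.5]. By Step 2, $[x,e_{\gamma'}]\ne0$ for some short root $\gamma'$. By Step 1, $\gamma'=\gamma+k\delta$ with $\gamma\in\Psi$.

If $k\neq0$, then (K1) gives $e_{\gamma'}=[y,e_\gamma]$ for some $y\in\mathfrak g_{k\delta}$. Since $[x,y]$ is central, $[x,e_{\gamma'}]=[y,[x,e_\gamma]]$. So $[x,e_\gamma]\ne0$, whether or not $k=0$. Hence $\gamma+m\delta\in\Psi$, and $m\in p_\gamma\mathbb Z$.

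**Step 5. $p=1$.**

We have $\delta\in\mathbb ZT(\mathfrak c)$. By Steps 2 and 4, some element of $\delta+p\mathbb Z\delta$ is a sum $\gamma_1+\dots+\gamma_N$ of short roots in $\Psi$. Choose such an expression with $N\ge0$ minimal.

Suppose $N>0$. The sum has norm zero, so $(\gamma_i|\gamma_j)<0$ for some $i\neq j$. There are two cases.

* If $\gamma_i(\gamma_j^\vee)=-1$, then $\gamma_i+\gamma_j=s_{\gamma_j}\gamma_i$ is a short root in $\Psi$.
* Otherwise $\bar\gamma_i=-\bar\gamma_j$, and $\gamma_i+\gamma_j\in p_{\gamma_i}\mathbb Z\delta$.

Both cases contradict minimality. So $N=0$, which forces $p=1$.

**Step 6. All the $p_\gamma$ are equal.**

By Step 5, some $p_\gamma$ is odd. The Weyl group of $\bar\Delta$ is transitive on short roots. So it suffices to prove that $p_{\gamma'}=p_\gamma$ whenever $\gamma,\gamma'\in\Psi$ are short, $p_\gamma$ is odd, and $\bar\gamma'=s_\beta\bar\gamma$ for some $\beta\in\Delta^{\rm re}$.

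If $(\gamma|\gamma')\ne0$, then either $\bar\gamma'=\pm\bar\gamma$ or the two span a system of type $A_2$. In both cases they are conjugate under the group generated by $s_\gamma$ and $s_{\gamma'}$, and Step 3 applies.

If $(\gamma|\gamma')=0$, then $\bar\Delta$ is not of type $G_2$, and $\gamma(\beta^\vee)=\pm1$. Thus $\gamma-\gamma'=\pm\beta+k\delta$ for some $k$. Replacing $\gamma$ by $\gamma+p_\gamma\delta$ if necessary, we may assume that $k$ is even. Then $\gamma-\gamma'$ is a real root, so it lies in $\Psi$. Its reflection exchanges $\gamma$ and $\gamma'$, and Step 3 applies again.

By Steps 5 and 6, every $p_\gamma$ equals 1. With Step 1, this shows that $\Psi$ contains all short real roots. By Step 2, $\mathfrak c\supset\mathfrak g'$. ∎

## 7. Proof of Theorem A(2)

We may assume that $A$ is indecomposable and indefinite, since the other components can be added to $\mathfrak s$.

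**A root with fast-growing multiples.** There is a positive imaginary root $\alpha$ with $\alpha(\alpha_i^\vee)<0$ for all $i$ [K, Thm 5.6(c)]. In particular $(\alpha|\alpha)<0$. All $j\alpha$ with $j\ge1$ are roots [K, Prop. 5.5], and $\bigoplus_{j\ge1}\mathfrak g_{j\alpha}$ is a free Lie algebra on homogeneous generators [K, Cor. 11.12]. Being infinite-dimensional, it has at least two generators, say of weights $a\alpha$ and $b\alpha$.

By Witt's formula, the part of bidegree $(k,k)$ in the free Lie algebra on two generators has dimension at least $2^k$ for large $k$. So a sufficiently large multiple $\beta_0$ of $(a+b)\alpha$ satisfies $\dim\mathfrak g_{k\beta_0}\ge(n+1)^k$ for all $k\ge1$. Since $\beta_0(\alpha_i^\vee)<0$, the map $\operatorname{ad}e_i$ is injective on $\mathfrak g_{k\beta_0}$. Therefore
$$\dim\mathfrak g_{\alpha_i+k\beta_0}\ge(n+1)^k\qquad(i\in I,\ k\ge1).\tag{1}$$

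**Construction.** Let $B=\operatorname{ht}\beta_0\ge2$, and choose $0\neq x_0\in\mathfrak g_{\beta_0}$. For $i=1,\dots,n$ we construct $0\ne x_i\in\mathfrak g_{\beta_i}$ such that
$$\beta_i\in C_i:=\alpha_i+\sum_{j<i}\mathbb Z\beta_j,\qquad\operatorname{ht}\beta_i\ge B,\qquad[x_j^*,x_i]=0\quad(0\le j<i).$$

Suppose this is impossible at stage $i$. Then for every $\beta\in C_i$ of height at least $B$, the map $x\mapsto([x_j^*,x])_{j<i}$ is injective on $\mathfrak g_\beta$. With the convention $\mathfrak g_0=\mathfrak t$, this gives
$$\dim\mathfrak g_\beta\le n\max_{j<i}\dim\mathfrak g_{\beta-\beta_j}.$$

Iterate this inequality, starting from $\alpha_i+k\beta_0$, until the height falls below $B$. Each step stays in $C_i$ and lowers the height by at least $B$, so there are at most $k$ steps. The final height lies in the interval $[B-\max_{j<i}\operatorname{ht}\beta_j,\,B)$, which does not depend on $k$. Only finitely many weights of $\mathfrak g$ have height in this interval. Hence $\dim\mathfrak g_{\alpha_i+k\beta_0}\le c\,n^k$ with $c$ independent of $k$. This contradicts (1).

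**Conclusion.** Lemma 2, applied to $x_0,\dots,x_n$, gives a $*$-stable subalgebra $\mathfrak s\supset\mathfrak t$ containing no $e_i$. By Proposition 6 it is not wide. Its roots include $\beta_0,\dots,\beta_n$, which generate $Q$ by construction. ∎

## 8. Nilradicals

The next result extends [P, Thms 2.3 and 3.4].

**Corollary 8.** *Let $A$ be indecomposable. The following subalgebras are wide.*

1. *For $\varnothing\neq I'\subset I$, the parabolic nilradical: the sum of the $\mathfrak g_\alpha$ over all positive roots $\alpha$ whose support meets $I'$.*
2. *For an $\mathfrak{sl}_2$-triple $(e,h,f)$ acting locally finitely on $\mathfrak g$ and on every $L(\lambda)$, the part $\mathfrak g^e_{>0}$ of positive $h$-degree in the centraliser of $e$.*

*Proof.* (1) Call the subalgebra $\mathfrak s$, and let $J=\{i:e_i\in\tilde{\mathfrak s}\}\supset I'$. Then $f_i\in\tilde{\mathfrak s}$ for $i\in J$. If $J\ne I$, take a shortest path from $I'$ to $I\setminus J$, ending at $j$. The sum of the simple roots along it is a root, because each partial sum pairs negatively with the next simple root. Its root space lies in $\mathfrak s$, so Lemma 1 gives $e_j\in\tilde{\mathfrak s}$, a contradiction. Thus $\tilde{\mathfrak s}\supset\mathfrak g'$.

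(2) Suppose $L(\lambda)$ decomposes. Lemma 3 gives a nontrivial idempotent commuting with $\mathfrak g^e_{>0}$ and $f$. It therefore commutes with the sum $N$ of all nontrivial simple $\mathfrak{sl}_2$-submodules of $\mathfrak g$.

As in [P, Lemma 3.2], the subalgebra generated by $N$ is an ideal, since $\mathfrak g=N\oplus\mathfrak g^{\mathfrak{sl}_2}$ and $\mathfrak g^{\mathfrak{sl}_2}$ normalises $N$. This ideal is not central, so it contains $\mathfrak g'$ [K, Prop. 1.7]. But $L(\lambda)$ is $\mathfrak g'$-indecomposable, a contradiction. ∎

**Proof of Theorem D.** Take an algebraic Levi decomposition $\mathfrak a=\mathfrak l\oplus\mathfrak u$. Then $\mathfrak l$ acts semisimply on every finite-dimensional $\mathfrak g$-module.

If $\mathfrak a$ projects onto a simple ideal $\mathfrak g_1$, then the nilpotent ideal $\mathfrak u$ projects to zero. It acts trivially on the simple module $\mathfrak g_1$, so it is not wide.

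Now assume that $\mathfrak a$ projects onto no simple ideal. Suppose $\mathfrak u$ projected to zero in a simple ideal $\mathfrak g_1$. Then $\mathfrak g_1$ would be a semisimple $\mathfrak a$-module. It would not be simple, since either the image of $\mathfrak a$ is a nonzero proper submodule or the action is trivial. This contradicts the wideness of $\mathfrak a$. Hence $\mathfrak u$ acts nontrivially on every nontrivial simple $\mathfrak g$-module $V$.

For such a $V$, with dual $V^\vee$, we claim that the pairing
$$V^{\mathfrak u}\times(V^\vee)^{\mathfrak u}\to\mathbb C$$
is zero. (Such pairings of invariants also appear in [OS].) The pairing is $\mathfrak l$-invariant, so its two kernels have $\mathfrak l$-stable complements $P$ and $P'$. These are $\mathfrak a$-submodules in perfect duality, so $V=P\oplus(P')^\perp$ as $\mathfrak a$-modules. We have $P\ne V$ because $\mathfrak u$ acts nontrivially. Since $\mathfrak a$ is wide, $P=0$, which proves the claim.

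Finally, let $V$ be any simple $\mathfrak g$-module, of dimension $d$. By Schur's lemma, $\mathfrak{sl}(V)$ is a sum of nontrivial simple modules. By the claim, the trace form vanishes on $\mathfrak{sl}(V)^{\mathfrak u}$. If $E$ is an idempotent of rank $k$ commuting with $\mathfrak u$, then
$$0=\operatorname{tr}\Big(\big(E-\tfrac kd\big)^2\Big)=\frac{k(d-k)}d.$$
So $E$ is $0$ or $1$, and $\mathfrak u$ is wide. ∎
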